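\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\eee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mmp}{\mathbb{P}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corl}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remk}{Remark}[section]

\begin{document}
\title{On a stable L\'{e}vy process perturbed by its range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
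Dong, Iksanov and Pilipenko (2023) showed that an integrable perturbation at one site leaves no trace in the scaling limit of a random walk attracted to a symmetric stable L\'{e}vy process $U_\alpha$, $\alpha\in(1,2)$. We perturb instead the first few jumps from every site, which gives an excited (cookie) random walk with heavy-tailed steps. If the average absolute drift per site is less than $1$ and the average drift $\delta$ satisfies $|\delta|<1/4$, we prove that this walk converges to a new self-similar process, the unique in law solution of $Y(t)=U_\alpha(t)+\delta\Leb(Y([0,t]))$. For $1/4\leq|\delta|<1$ we obtain tightness and the same equation for all limit points, but not uniqueness.
\end{abstract}

\noindent Key words: excited random walk; functional limit theorem; range; stable L\'{e}vy process; uniqueness in law.

\noindent 2020 Mathematics Subject Classification: Primary: 60F17, 60G52. Secondary: 60G50, 60K35.

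\section{Introduction}\label{sec:intro}

Throughout the paper $\xi$ is an integer-valued random variable with $\me\xi=0$ whose possible values generate the group $\mz$. We write $S_\xi(n):=\xi_1+\ldots+\xi_n$, $n\in\mn_0:=\mn\cup\{0\}$, for the random walk built from independent copies of $\xi$. The space $D$ of c\`{a}dl\`{a}g functions on $[0,\infty)$ carries the $J_1$-topology, $\Rightarrow$ stands for weak convergence, and $\Leb$ is Lebesgue measure. Fix $\alpha\in(1,2)$ and let $U_\alpha$ be a L\'{e}vy process with $\me\exp(\ii\theta U_\alpha(t))=\exp(-t|\theta|^\alpha)$. Our standing assumption is that
\begin{equation}\label{eq:stable}
S_v:=\Big(\frac{S_\xi(\lfloor vt\rfloor)}{a(v)}\Big)_{t\geq 0}~\Rightarrow~U_\alpha,\quad v\to\infty
\end{equation}
on $D$ for some positive function $a$. Such a function is regularly varying of index $1/\alpha$. The distribution of $\xi$ need not be symmetric.

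How much must the jumps of a random walk be altered before its scaling limit changes? When the variance is finite, very little is needed. Harrison and Shepp \cite{HS} found that a bias at the single site $0$ turns the limit of a simple random walk into a skew Brownian motion. This is the solution of $Y(t)=B(t)+\gamma L^Y(t)$, where $B$ is a Brownian motion and $L^Y$ is the local time of $Y$ at $0$. The theory that grew out of this observation is surveyed in \cite{Pil}.

Under \eqref{eq:stable} the picture is different. Iksanov and Pilipenko \cite{IP} constructed a skew stable L\'{e}vy process, which solves
\[
Y(t)=U_\alpha(t)+\mathcal S_\beta(L^Y(t)),\quad t\geq 0
\]
with an independent $\beta$-stable L\'{e}vy process $\mathcal S_\beta$, $\beta<\alpha-1$. Its relation to random walks is given by Theorem 2.1 in \cite{DIP}, which we quote for walks started at the origin.

\begin{prop}\label{prop:DIP}
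Consider the Markov chain on $\mz$ whose jumps are distributed as $\xi$ away from $0$ and as a random variable $\eta$ at $0$, where $\mmp\{\eta=0\}<1$. Scale it as in \eqref{eq:stable}.

\noindent (a) If $\eta$ is attracted to a $\beta$-stable law with $\beta<\alpha-1$, the chain converges to a skew stable L\'{e}vy process.

\noindent (b) If $\me|\eta|<\infty$, or if $\eta$ is attracted to a $\beta$-stable law with $\beta\in(\alpha-1,1)$, the chain converges to $U_\alpha$.
\end{prop}

So a stable walk can be skewed at one site only by jumps much heavier than its own, and a plain bias has no effect. The reason is a count. In $v$ steps the walk visits $0$ about $v/a(v)$ times, which is $o(a(v))$ because $\alpha<2$. The same count shows where a bias should be placed to be felt: the number of \emph{distinct} sites visited in $v$ steps is of order $a(v)$, see \cite{LGR}.

Walks that are biased on their first few visits to each site are called excited, or cookie, random walks \cite{BW, Zer}; see \cite{KZ} for a survey. For nearest-neighbour steps and average drift per site $\delta\in(-1,1)$, their scaling limit solves
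\begin{equation}\label{eq:BMPE}
Y(t)=B(t)+\delta\Big(\sup_{s\leq t}Y(s)-\inf_{s\leq t}Y(s)\Big),\quad t\geq 0.
\end{equation}
This was proved by Dolgopyat \cite{Dol} for nonnegative drifts, also on strips, and by Dolgopyat and Kosygina \cite{DK} for drifts of both signs, following the work of Davis \cite{Dav} on walks perturbed at their extrema. Equation \eqref{eq:BMPE} is well posed by \cite{CD, PW}. A general method for nearest-neighbour self-interacting walks, based on joint Ray--Knight theorems, was given recently in \cite{KMMP}. Less is known for longer jumps. Davis and Peterson \cite{DP} found a recurrence criterion when $\xi$ is bounded and the biased jumps may be unbounded, and conditions for positive speed appear in \cite{CHN}. We are not aware of a functional limit theorem for an excited walk whose unperturbed steps have infinite variance.

A walk satisfying \eqref{eq:stable} jumps over most sites and returns later to fill some of the gaps. The interval in \eqref{eq:BMPE} must therefore be replaced by the actual range. With $R_Y(t):=\Leb(Y([0,t]))$, the candidate limit is a solution of
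\begin{equation}\label{eq:main}
Y(t)=U_\alpha(t)+\delta R_Y(t),\quad t\geq 0.
\end{equation}
This equation does not seem to have been studied. Its drift has the same order as the noise on every scale. It depends on the whole visited set, and not only on two endpoints. Moreover, the map $Y\mapsto R_Y(t)$ is not continuous, since it vanishes on step functions. The purpose of this paper is to show that, for $|\delta|<1/4$, equation \eqref{eq:main} nevertheless defines a process, and that this process is the scaling limit of heavy-tailed excited walks.

\section{Main result}\label{sec:main}

Fix $M\in\mn$. Let $\eta_{z,j}$, $z\in\mz$, $1\leq j\leq M$, be independent integer-valued random variables, independent of $\xi_1,\xi_2,\ldots$ and not necessarily identically distributed. The excited walk $X$ uses $\eta_{z,j}$ as its $j$th jump from $z$. Formally, $X(0):=0$, $N(n,z):=\#\{0\leq k<n: X(k)=z\}$ and
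\[
X(n+1):=X(n)+\begin{cases}
\eta_{z,j}, & \text{if } X(n)=z \text{ and } N(n+1,z)=j\leq M,\\
\xi_{n+1}, & \text{if } N(n+1,X(n))>M.
\end{cases}
\]
Steps of the first kind will be called \emph{perturbed}. Let $T(n):=\#\{z: N(n,z)\geq 1\}$ be the number of sites visited before time $n$.

We say that a bounded nonnegative array $c=(c_{z,j})$ has \emph{density} $\bar c$ if, with $c_z:=c_{z,1}+\ldots+c_{z,M}$,
\[
\lim_{n\to\infty}\frac1n\sum_{z=1}^n c_z=\lim_{n\to\infty}\frac1n\sum_{z=1}^n c_{-z}=\bar c.
\]
We impose two conditions on the perturbed jumps.

\smallskip
\noindent (A) There is a random variable $\zeta\geq 0$ with $\me\zeta<\infty$ such that $\mmp\{|\eta_{z,j}|\geq x\}\leq\mmp\{\zeta\geq x\}$ for all $z$, $j$ and $x$.

\smallskip
\noindent (B) The arrays $m^+$ and $m^-$ of positive and negative parts of $m_{z,j}:=\me\eta_{z,j}$ have densities $\delta_+$ and $\delta_-$, and $\delta_++\delta_-<1$.

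\smallskip
No ellipticity is assumed. The simplest example is $M=1$ with all $\eta_{z,1}$ distributed as one variable $\eta$ with $|\me\eta|<1$. The distributions of the $\eta_{z,j}$ may also be sampled from a stationary ergodic environment satisfying (A) in which $\sum_j|m_{0,j}|$ has mean less than $1$. Then (B) holds for almost every environment, and part (b) below is a quenched limit theorem.

All filtrations $(\mathcal F_t)$ satisfy the usual conditions. When $U_\alpha$ is given on a filtered space, it is understood to be adapted, with increments after time $t$ independent of $\mathcal F_t$. A \emph{solution} of \eqref{eq:main} is an adapted c\`{a}dl\`{a}g process $Y$, on some such space, for which \eqref{eq:main} holds almost surely (a.s.).

\begin{thm}\label{thm:main}
(a) Equation \eqref{eq:main} has a solution for every $\delta\in(-1,1)$. If $|\delta|<1/4$, then all solutions have the same distribution on $D$.

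\noindent (b) Assume \eqref{eq:stable}, (A) and (B), and put $\delta:=\delta_+-\delta_-$. If $|\delta|<1/4$, then
\begin{equation}\label{eq:limit}
\Big(\frac{X(\lfloor vt\rfloor)}{a(v)},\frac{T(\lfloor vt\rfloor)}{a(v)}\Big)_{t\geq 0}~\Rightarrow~(Y,R_Y),\quad v\to\infty
\end{equation}
on $D\times D$, where $Y$ is the solution of \eqref{eq:main}. Without the restriction $|\delta|<1/4$, every sequence $v\to\infty$ has a subsequence along which \eqref{eq:limit} holds for some solution $Y$ of \eqref{eq:main}.
\end{thm}

For $|\delta|<1/4$ we denote the solution by $Y_{\alpha,\delta}$ and call it the \emph{stable L\'{e}vy process perturbed by its range}. The Laplace transforms in time of its marginals are given by a convergent series. For $\lambda>0$, let
\begin{equation}\label{eq:g}
g(x):=\frac1\pi\int_0^\infty\frac{\cos(x\theta)}{\lambda+\theta^\alpha}\dd\theta,\quad x\in\mr
\end{equation}
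be the resolvent density of $U_\alpha$. For a finite set $F\subset\mr$ the matrix $(g(w-w'))_{w,w'\in F}$ is positive definite, because the Fourier transform of $g$ is positive. Hence, for each $y\in F$, exactly one linear combination of the functions $g(\cdot-w)$, $w\in F$, equals $1$ at $y$ and $0$ on $F\setminus\{y\}$. We denote it by $h_{F,y}$.

\begin{corl}\label{cor:series}
Let $|\delta|<1/4$, $f\in C_c^\infty(\mr)$ and $u:=g*f$. Then, with $F_k:=\{z_1,\ldots,z_k\}$,
\begin{multline*}
\me\int_0^\infty\eee^{-\lambda t}f(Y_{\alpha,\delta}(t))\dd t\\
=u(0)+\sum_{k\geq 1}\delta^k\int_{\mr^k}u'(z_1)\Big(\prod_{l=1}^{k-1}h'_{F_l,z_l}(z_{l+1})\Big)h_{F_k,z_k}(0)\,\dd z_1\ldots\dd z_k.
\end{multline*}
\end{corl}

\begin{remk}
By uniqueness, $Y:=Y_{\alpha,\delta}$ is self-similar of index $1/\alpha$, and $-Y$ has the law of $Y_{\alpha,-\delta}$. We show in Section \ref{sec:b} that $Y$ has occupation densities, so $R_Y(t)>0$ a.s.\ for $t>0$. Bounding $R_Y(t)$ by the diameter of the range gives $(1-|\delta|)R_Y(t)\leq 2\sup_{s\leq t}|U_\alpha(s)|$. Therefore
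\[
\me Y(t)=\delta\,t^{1/\alpha}\,\me R_Y(1),\quad\text{where } 0<\me R_Y(1)<\infty.
\]
In particular, for $\delta\neq0$ the process is neither symmetric nor L\'{e}vy. The process $U_\alpha$ is determined by its jumps, which are those of $Y$. Thus $\delta$ can be read off any initial piece of the path, and the laws for different $\delta$ are mutually singular.
\end{remk}

\begin{remk}
Some bound on the drifts is needed. With $M=1$, the choice $\eta_{z,1}=1$ gives $X(n)=n$, and $\eta_{z,1}=2(-1)^z$ gives $X(n)=2n$ although $\delta=0$. The constant $1/4$ comes from Proposition \ref{prop:TV}, and we do not claim that it is optimal. We have not proved uniqueness in law for $1/4\leq|\delta|<1$, or pathwise uniqueness for any $\delta\neq0$.
\end{remk}

The proof of uniqueness rests on the following observation. Suppose we ask where $Y$ first hits a finite set $F$. The drift acts at a point $z$ before that time exactly when $z$ is the first point of $F\cup\{z\}$ to be hit. Hence the hitting distributions of finite sets satisfy a closed \emph{linear} system, in which sets of size $n$ are expressed through sets of size $n+1$. Its kernels are $\delta h'_{F,y}$, and we show that $h_{F,y}$ has total variation at most $4$, whatever the number and position of the points of $F$.

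The contraction step is in the spirit of the perturbation argument of Stroock and Varadhan \cite{SV}, and the system resembles the Kirkwood--Salsburg equations \cite[Section 4.2]{Rue}. Duality arguments for stochastic heat equations with discontinuous drifts \cite{BMS, MW} are also related. Part (b) follows the scheme of \cite{Dol, DK}, with the martingale decomposition of \cite{Zer}. The new difficulty there is to show that the walk spends all its perturbed jumps at almost every point of the limiting range. For this we use Berman's Fourier approach to local times \cite{Ber} together with Proposition \ref{prop:support}.

\section{Auxiliary results}\label{sec:aux}

In this section $\lambda>0$ is fixed. Let $\rho$ be a smooth even probability density which is supported by $[-1,1]$ and nonincreasing on $[0,1]$, and put $\rho_\ve(x):=\ve^{-1}\rho(x/\ve)$. Let $\nu$ be the L\'{e}vy measure of $U_\alpha$ and
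\[
\mathcal Lu(x):=\int_\mr\big(u(x+y)-u(x)-yu'(x)\big)\nu(\dd y)
\]
its generator, which multiplies $\eee^{\ii\theta x}$ by $-|\theta|^\alpha$. Suppose that $Y=x+U_\alpha+K$, where $K$ is continuous, adapted and of locally bounded variation. If $u\in C^2(\mr)$ has bounded first and second derivatives, then
\begin{equation}\label{eq:ito}
u(Y(t))-u(Y(0))-\int_0^t\mathcal Lu(Y(s))\dd s-\int_0^tu'(Y(s))\dd K(s),\quad t\geq 0
\end{equation}
is a martingale. This follows from It\^{o}'s formula and $\int(|y|\wedge y^2)\nu(\dd y)<\infty$.

The next lemma lists classical properties of the function \eqref{eq:g}.

\begin{lem}\label{lem:g}
The function $g$ is even and continuous, with $\int g=1/\lambda$. On $(0,\infty)$ it is smooth and convex and decreases to $0$. Moreover, $(g(0)-g(x))/|x|\to\infty$ as $x\to0$. If $f\in C_c^\infty(\mr)$, then $(\lambda-\mathcal L)(g*f)=f$.
\end{lem}
\begin{proof}
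The first and last claims hold because $g$ is the resolvent density. For $x>0$, write $\pi g(x)$ as the real part of $\int_0^\infty\eee^{\ii x\theta}(\lambda+\theta^\alpha)^{-1}\dd\theta$. Since $\lambda+\theta^\alpha$ has no zeros in the closed first quadrant, we may rotate the contour to the imaginary axis. This gives
\[
g(x)=\frac{\sin(\pi\alpha/2)}{\pi}\int_0^\infty\frac{\eee^{-xr}\,r^\alpha}{|\lambda+r^\alpha\eee^{\ii\pi\alpha/2}|^2}\dd r,
\]
which proves the second claim. Finally,
\[
\frac{g(0)-g(x)}{|x|^{\alpha-1}}=\frac1\pi\int_0^\infty\frac{1-\cos\theta}{\lambda|x|^\alpha+\theta^\alpha}\dd\theta
\]
has a positive limit as $x\to 0$, and $\alpha-1<1$.
\end{proof}

For $Y\in D$ and $s\leq t$, let $Y[s,t]$ be the closure of $Y([s,t])$. For a finite, possibly empty, set $F\subset\mr$ and for $z\in\mr$, put
\[
\sigma_F^s:=\inf\{t\geq s: Y[s,t]\cap F\neq\varnothing\},\qquad \sigma_z:=\sigma^0_{\{z\}}.
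\]
By right-continuity, $\sigma_F^s\leq t$ if, and only if, $\inf_{s\leq r\leq t}\dist(Y(r),F)=0$. So $\sigma^s_F$ is a stopping time, and it is jointly Borel in $Y$ and the points of $F$. For $y\in F$, put
\[
H^s_{F,y}:=\eee^{-\lambda(\sigma_F^s-s)}\1_{\{\sigma^s_F<\infty,\ Y(\sigma_F^s)=y\}}.
\]

\begin{lem}\label{lem:times}
(a) For every $Y\in D$ the function $R_Y$ is continuous, and for Borel $\varphi\geq0$
\begin{equation}\label{eq:change}
\int_0^\infty\varphi(t,Y(t))\dd R_Y(t)=\int_\mr\varphi(\sigma_z,z)\1_{\{\sigma_z<\infty\}}\dd z.
\end{equation}

\noindent (b) Let $Y=x+U_\alpha+K$ with $K$ continuous and adapted. Then the stopping times $\tau_n:=\inf\{t\geq s:\dist(Y(t),F)<1/n\}$ increase to $\sigma^s_F$ a.s. On $\{\sigma_F^s<\infty\}$ we have $Y(\tau_n)\to Y(\sigma_F^s)\in F$ a.s.
\end{lem}
\begin{proof}
(a) The set $Y[0,t]\setminus Y([0,t])$ consists of left limits at jump times and is countable. Hence $R_Y(t)=\Leb\{z:\sigma_z\leq t\}$, that is, $\dd R_Y$ is the image of Lebesgue measure under $z\mapsto\sigma_z$. If $\sigma_z=t<\infty$, then $z=Y(t)$ or $z=Y(t-)$. So $\dd R_Y$ has no atoms, and $Y(\sigma_z)=z$ for all but countably many $z$ with $\sigma_z<\infty$.

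(b) Clearly $\tau:=\lim_n\tau_n\leq\sigma_F^s$. A L\'{e}vy process is quasi-left-continuous \cite[Section II.4]{JS} and $K$ is continuous, so $Y(\tau_n)\to Y(\tau)$ a.s.\ on $\{\tau<\infty\}$. Since $\dist(Y(\tau_n),F)\leq1/n$, we get $Y(\tau)\in F$ and $\tau=\sigma_F^s$.
\end{proof}

We can now derive the identity behind the linear system.

\begin{lem}\label{lem:dynkin}
Let $x,\delta\in\mr$ and let $Y=x+U_\alpha+\delta R_Y$ be adapted and c\`{a}dl\`{a}g. Let $F$ be finite, $f\in C_c^\infty(\mr)$ and $u:=g*f+\sum_{w\in F}b_wg(\cdot-w)$ with real $b_w$. Then, for $s\geq0$ and bounded $\mathcal F_s$-measurable $\Gamma$,
\begin{multline}\label{eq:dynkin}
\sum_{w\in F}u(w)\me[\Gamma H^s_{F,w}]+\me\Big[\Gamma\int_s^{\sigma_F^s}\eee^{-\lambda(t-s)}f(Y(t))\dd t\Big]\\
=\me[\Gamma u(Y(s))]+\delta\int_\mr u'(z)\,\me\big[\Gamma\1_{\{\sigma_z>s\}}H^s_{F\cup\{z\},z}\big]\dd z.
\end{multline}
\end{lem}
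\begin{proof}
Put $f_\ve:=f+\sum_{w\in F}b_w\rho_\ve(\cdot-w)$ and $u_\ve:=g*f_\ve$. By Lemma \ref{lem:g}, $(\lambda-\mathcal L)u_\ve=f_\ve$. Since $g$ is absolutely continuous with $g'\in L^1(\mr)$, we have $u_\ve\to u$ uniformly and $u_\ve'\to u'$ in $L^1(\mr)$ as $\ve\to0$. By \eqref{eq:ito} and integration by parts,
\[
\eee^{-\lambda(t-s)}u_\ve(Y(t))+\int_s^t\eee^{-\lambda(r-s)}f_\ve(Y(r))\dd r-\delta\int_s^t\eee^{-\lambda(r-s)}u_\ve'(Y(r))\dd R_Y(r)
\]
is a local martingale for $t\geq s$. It is bounded, because by \eqref{eq:change} the last integral is at most $\int|u_\ve'|$ in absolute value.

Stop it at the time $\tau_n$ of Lemma \ref{lem:times}(b). If $\ve<1/n$, then $f_\ve(Y(r))=f(Y(r))$ for $s\leq r<\tau_n$. Using \eqref{eq:change} and letting $\ve\to0$ we obtain
\begin{multline*}
\me\Big[\Gamma\Big(\eee^{-\lambda(\tau_n-s)}u(Y(\tau_n))+\int_s^{\tau_n}\eee^{-\lambda(t-s)}f(Y(t))\dd t\Big)\Big]\\
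=\me[\Gamma u(Y(s))]+\delta\int_\mr u'(z)\,\me\big[\Gamma\eee^{-\lambda(\sigma_z-s)}\1_{\{s<\sigma_z\leq\tau_n\}}\big]\dd z,
\end{multline*}
where terms containing $\eee^{-\infty}$ are $0$. As $n\to\infty$, the left-hand side converges to that of \eqref{eq:dynkin} by Lemma \ref{lem:times}(b).

Now fix $z\notin F$. By the same lemma, $Y(\sigma_z)=z$ and $Y(\sigma_F^s)\in F$ a.s.\ when these times are finite, so $\mmp\{\sigma_z=\sigma_F^s<\infty\}=0$. On $\{\sigma_z>s\}$ we have $\sigma^s_{F\cup\{z\}}=\sigma_z\wedge\sigma_F^s$. Hence $\eee^{-\lambda(\sigma_z-s)}\1_{\{s<\sigma_z\leq\tau_n\}}$ converges a.s.\ to $\1_{\{\sigma_z>s\}}H^s_{F\cup\{z\},z}$. Dominated convergence completes the proof.
\end{proof}

The following bound is the key to uniqueness.

\begin{prop}\label{prop:TV}
For every finite $F\subset\mr$ and every $y\in F$,
\[
\int_\mr|h'_{F,y}(z)|\dd z\leq4.
\]
\end{prop}
\begin{proof}
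Write $h:=h_{F,y}=\sum_{w\in F}b_wg(\cdot-w)$. Lemma \ref{lem:dynkin} with $\delta=0$, $f=0$, $s=0$ and $\Gamma=1$ shows that $h(x)$ is the mean of $H^0_{F,y}$ for the process $x+U_\alpha$. Thus $0\leq h\leq1$.

Let $w\in F\setminus\{y\}$. Since $h(w)=0$ and $g$ is smooth away from $0$,
\[
0\leq h(w+x)=-b_w(g(0)-g(x))+O(|x|),\quad x\to0.
\]
By Lemma \ref{lem:g} this forces $b_w\leq0$. Also, $b:=\sum_{w\in F}b_w=\lambda\int h\geq0$. Therefore
\begin{equation}\label{eq:dipoles}
h=b\,g(\cdot-y)+\sum_{w\neq y}|b_w|\big(g(\cdot-y)-g(\cdot-w)\big).
\end{equation}
Put $d_w:=g(0)-g(y-w)$. Evaluating \eqref{eq:dipoles} at $y$ gives
\begin{equation}\label{eq:one}
b\,g(0)+\sum_{w\neq y}|b_w|d_w=1.
\end{equation}

The total variation of $g$ is $2g(0)$. Next consider $g(\cdot-y)-g(\cdot-w)$, say with $y<w$. By convexity of $g$, it increases from $0$ to $d_w$ on $(-\infty,y]$ and from $-d_w$ to $0$ on $[w,\infty)$. By monotonicity of $g$, it decreases on $[y,w]$. Its total variation is thus $4d_w$, and the case $w<y$ is symmetric. By \eqref{eq:dipoles} and \eqref{eq:one},
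\[
\int_\mr|h'(z)|\dd z\leq2b\,g(0)+4\sum_{w\neq y}|b_w|d_w\leq4.\qedhere
\]
\end{proof}

The last result of this section says that almost every visited point receives positive local time. Its proof is deferred to the Appendix.

\begin{prop}\label{prop:support}
Let $Y=U_\alpha+K^+-K^-$, where $K^\pm$ are continuous, nondecreasing, adapted and start at $0$. Assume that, for some constants $\delta_\pm\geq0$ with $\delta_++\delta_-<1$, a.s.
\begin{equation}\label{eq:dominated}
\int_0^\infty\varphi(Y(s))\dd K^\pm(s)\leq\delta_\pm\int_\mr\varphi(z)\dd z\quad\text{for all Borel }\varphi\geq0.
\end{equation}
Assume also that, for each $t>0$, the occupation measure $\mu_t:=\int_0^t\1_{\{Y(s)\in\,\cdot\,\}}\dd s$ a.s.\ has a density $\ell_t$. Then, for $0<t<t'$,
\[
R_Y(t)\leq\Leb\{z:\ell_{t'}(z)>0\}\quad\text{a.s.}
\]
\end{prop}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}(a)}

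Existence follows from the subsequential statement in part (b), whose proof does not use part (a). It suffices to take $M=1$ and $\mmp\{\eta_{z,1}=\pm1\}=(1\pm\delta)/2$.

Let $|\delta|<1/4$ and let $Y_1$ and $Y_2$ be solutions, possibly on different spaces. For a bounded Borel functional $\Phi$ on $D$, put $\Delta[\Phi]:=\me\Phi(Y_1)-\me\Phi(Y_2)$. Given $0=t_0<t_1<\ldots<t_k$, let $\mathcal C(t_0,\ldots,t_k)$ be the class of functionals
\[
\Gamma=f_0(Y(0))\prod_{l=1}^kf_l(Y(t_l))\1_{\{Y[t_{l-1},t_l]\cap E_l=\varnothing\}},
\]
where the $f_l$ are Borel with $|f_l|\leq1$ and the $E_l$ are finite, possibly empty, sets. This class is closed under two operations.
\begin{itemize}
\item[(i)] Multiplication by $f(Y(t_k))$, where $f$ is Borel and $|f|\leq1$.
\item[(ii)] Multiplication by $\1_{\{\sigma_z>t_k\}}$. For $k\geq1$ this adds $z$ to every $E_l$. For $k=0$ it multiplies $f_0$ by $\1_{\mr\setminus\{z\}}$.
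\end{itemize}
We prove by induction on $k$ that, for every choice of times,
\begin{equation}\label{eq:induction}
\Delta[\Gamma]=0\quad\text{for all }\Gamma\in\mathcal C(t_0,\ldots,t_k).
\end{equation}
Taking all $E_l$ empty then shows that $Y_1$ and $Y_2$ have the same finite-dimensional distributions.

For $k=0$, \eqref{eq:induction} holds because both processes start at $0$. Assume that it holds for $k$, and write $s:=t_k$ and $\mathcal C:=\mathcal C(t_0,\ldots,t_k)$. Put
\[
\Theta:=\sup\big\{|\Delta[\Gamma H^s_{F,y}]|:\ \Gamma\in\mathcal C,\ F\text{ finite},\ y\in F\big\}\leq2.
\]
Apply \eqref{eq:dynkin} with $f=0$ and $u=h_{F,y}$ to both solutions and subtract. The term $\Delta[\Gamma h_{F,y}(Y(s))]$ vanishes by (i) and the induction hypothesis. What remains is
\begin{equation}\label{eq:system}
\Delta[\Gamma H^s_{F,y}]=\delta\int_\mr h'_{F,y}(z)\,\Delta\big[\Gamma\1_{\{\sigma_z>s\}}H^s_{F\cup\{z\},z}\big]\dd z.
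\end{equation}
By (ii) and Proposition \ref{prop:TV}, equation \eqref{eq:system} gives $\Theta\leq4|\delta|\Theta$. Since $4|\delta|<1$, we conclude that $\Theta=0$.

Next apply \eqref{eq:dynkin} with $u=g*f$, where $f\in C_c^\infty(\mr)$, and with any finite set $F$. Subtract again. The terms containing $H^s$ vanish because $\Theta=0$, and $\Delta[\Gamma u(Y(s))]=0$ as before. Hence
\[
\int_s^\infty\eee^{-\lambda(t-s)}\Delta\big[\Gamma f(Y(t))\1_{\{\sigma_F^s>t\}}\big]\dd t=0.
\]
This holds for every $\lambda>0$. The function $t\mapsto\Delta[\Gamma f(Y(t))\1_{\{\sigma_F^s>t\}}]$ is bounded and right-continuous, so it vanishes for all $t\geq s$. A finite signed measure is determined by the integrals of functions in $C_c^\infty(\mr)$, so the same is true for all bounded Borel $f$. Since $\{\sigma_F^s>t\}=\{Y[s,t]\cap F=\varnothing\}$, we have obtained \eqref{eq:induction} for $k+1$. This proves Theorem \ref{thm:main}(a).

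\medskip
\noindent{\sc Proof of Corollary \ref{cor:series}}. Use \eqref{eq:dynkin} with $s=0$ and $\Gamma=1$, noting that $\sigma_z>0$ for $z\neq0$. The choices $u=g*f$ with $F=\varnothing$, and $u=h_{F,y}$, give
\begin{align*}
\me\int_0^\infty\eee^{-\lambda t}f(Y(t))\dd t&=(g*f)(0)+\delta\int_\mr(g*f)'(z)\,\me H^0_{\{z\},z}\,\dd z,\\
\me H^0_{F,y}&=h_{F,y}(0)+\delta\int_\mr h'_{F,y}(z)\,\me H^0_{F\cup\{z\},z}\,\dd z.
\end{align*}
Substitute the second identity into the first $k$ times. By Proposition \ref{prop:TV} the remainder is at most $|\delta|(4|\delta|)^k\int|(g*f)'|$ in absolute value, which tends to $0$.

\subsection{Proof of Theorem \ref{thm:main}(b)}\label{sec:b}

By the uniqueness just proved, only the subsequential statement needs proof. We abbreviate $a:=a(v)$ and $d:=\delta_++\delta_-<1$. The letter $c$ will denote one of the three arrays $m^+$, $m^-$ and $e:=(\1_{\{j=1\}})$, whose densities $\bar c$ are $\delta_+$, $\delta_-$ and $1$. By the definition of density, for each $L>0$,
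\begin{equation}\label{eq:density}
\sup_{I\subset[-La,La]}\Big|\sum_{z\in I\cap\mz}c_z-\bar c\,|I|\Big|=o(a),\quad v\to\infty,
\end{equation}
where the supremum is over intervals and $|I|$ is the length of $I$. In particular, the measures with mass $c_z/a$ at $z/a$, $z\in\mz$, converge vaguely to $\bar c\Leb$.

Put
\[
Q^c(n):=\sum_{z\in\mz}\ \sum_{j\leq N(n,z)\wedge M}c_{z,j},
\]
so that $Q^e=T$, and write $Q^\pm$ for $Q^{m^\pm}$. Define $W$ by
\begin{equation}\label{eq:decomp}
X(n)=S_\xi(n)+Q^+(n)-Q^-(n)+W(n),\quad n\in\mn_0.
\end{equation}
Let $\mathcal G_n$ be generated by $X(0),\ldots,X(n)$ and $\xi_1,\ldots,\xi_n$. The increment $W(n+1)-W(n)$ equals $\eta_{z,j}-m_{z,j}-\xi_{n+1}$ if the step uses $\eta_{z,j}$, and it is $0$ if the step is not perturbed. Each $\eta_{z,j}$ is used at most once, so $W$ is a $(\mathcal G_n)$-martingale. Finally, put $X_v(t):=X(\lfloor vt\rfloor)/a$ and define $Q_v^c$ and $W_v$ in the same way.

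We shall prove first that
\begin{equation}\label{eq:tight}
\begin{gathered}
\text{$Q_v^c$ is tight as $v\to\infty$, with continuous limit points, and}\\
\text{$W_v\to0$ locally uniformly in probability.}
\end{gathered}
\end{equation}
Assume this for the moment. Pass to a subsequence and use the Skorokhod representation theorem. Then, a.s., $S_v\to U_\alpha$ and $X_v\to Y$ in $D$, and $Q^c_v\to K^c$ locally uniformly. Here the $K^c$ are continuous and nondecreasing, and by \eqref{eq:decomp}
\[
Y=U_\alpha+K^+-K^-,\quad\text{where } K^\pm:=K^{m^\pm}.
\]
The increments of $S_v$ after time $t$ are independent of $\mathcal G_{\lfloor vt\rfloor}$. It follows that the increments of $U_\alpha$ after time $t$ are independent of $\mathcal F_t$, where $(\mathcal F_t)$ is the usual augmentation of the filtration generated by $(U_\alpha,K^+,K^-,K^e)$. It therefore suffices to show that $K^c=\bar cR_Y$ a.s.

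This will follow from two further claims. The first is that, a.s.,
\begin{equation}\label{eq:upper}
\int_0^\infty\varphi(Y(s))\dd K^c(s)\leq\bar c\int_\mr\varphi(z)\dd z\quad\text{for all Borel }\varphi\geq0.
\end{equation}
The second is that, for each $t>0$, the occupation measure $\mu_t$ of $Y$ a.s.\ has a density $\ell_t$, and
\begin{equation}\label{eq:lower}
K^c(t)\geq\bar c\,\Leb\{z:\ell_t(z)>0\}\quad\text{a.s.}
\end{equation}
Indeed, \eqref{eq:upper} with $\varphi=\1_{Y[0,t]}$ gives $K^c(t)\leq\bar cR_Y(t)$. The two claims also verify the assumptions of Proposition \ref{prop:support}. Together with \eqref{eq:lower}, that proposition yields $K^c(t')\geq\bar cR_Y(t)$ for all rational $0<t<t'$. By continuity, $K^c=\bar cR_Y$.

\medskip
\noindent{\sc Proof of \eqref{eq:tight}}. Write $\osc(f;I):=\sup_{r,r'\in I}|f(r)-f(r')|$. Fix $t,L>0$ and put
\[
\tau^*:=\inf\{n:\osc(X;[0,n])>La\}.
\]
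Before $\tau^*$ the walk stays in an interval of length at most $La$ containing $0$. Hence at most $M(La+1)$ perturbed steps start before $\tau^*$. By (A), the increments $\omega_n:=W(n+1)-W(n)$ satisfy
\[
\me\big[|\omega_n|\1_{\{|\omega_n|>b\}}\,\big|\,\mathcal G_n\big]\leq\ve(b)
\]
for a deterministic function $\ve(b)$ which tends to $0$ as $b\to\infty$. Split $\omega_n$ at level $b$ and centre both parts conditionally. Doob's $L^2$-inequality for the bounded part and the triangle inequality for the other part give
\[
\me\sup_n|W(n\wedge\tau^*)|\leq2b\,(M(La+1))^{1/2}+2\ve(b)M(La+1).
\]
Since $b$ is arbitrary,
\begin{equation}\label{eq:W}
\me\sup_n|W(n\wedge\tau^*)|=o(a).
\end{equation}

For integers $0\leq l<n\leq\tau^*$, let $I_{l,n}$ be the smallest interval containing $X(l),\ldots,X(n-1)$. From \eqref{eq:density}, and then from \eqref{eq:decomp} and \eqref{eq:W}, we get
\begin{align}
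Q^c(n)-Q^c(l)&\leq\bar c\,|I_{l,n}|+o(a),\label{eq:incr}\\
\osc(X;[l,n])&\leq\osc(S_\xi;[l,n])+d\,|I_{l,n}|+o_\mmp(a).\label{eq:osc}
\end{align}
The error terms do not depend on $l$ and $n$, and $o_\mmp(a)/a\to0$ in probability.

On $\{\tau^*\leq vt\}$, take $l=0$ and $n=\tau^*$ in \eqref{eq:osc}. This gives $(1-d)L\leq\osc(S_v;[0,t])+o_\mmp(1)$. By \eqref{eq:stable},
\begin{equation}\label{eq:exit}
\lim_{L\to\infty}\limsup_{v\to\infty}\mmp\{\tau^*\leq vt\}=0.
\end{equation}
Together with \eqref{eq:W}, this proves the statement about $W_v$.

Now work on $\{\tau^*>vt\}$. Inequality \eqref{eq:osc} with $n-1$ in place of $n$ shows that $(1-d)|I_{l,n}|\leq\osc(S_\xi;[l,n-1])+o_\mmp(a)$; for $n=l+1$ this is trivial. Insert this bound in \eqref{eq:incr} and recall that $\bar c\leq1$. Uniformly in $0\leq s<s'\leq t$,
\[
Q_v^c(s')-Q_v^c(s)\leq(1-d)^{-1}\osc(S_v;[s,s'))+o_\mmp(1).
\]
Let $w'_t(\cdot,h)$ be the Skorokhod modulus on $[0,t]$, see \cite[Section 16]{Bil}. An interval of length at most $h$ is covered by two adjacent cells of any partition admissible in the definition of $w'_t(\cdot,h)$. Consequently,
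\[
\sup_{s\leq s'\leq(s+h)\wedge t}\big(Q_v^c(s')-Q_v^c(s)\big)\leq2(1-d)^{-1}w'_t(S_v,h)+o_\mmp(1).
\]
Since $S_v$ is tight, $Q_v^c(0)=0$ and \eqref{eq:exit} holds, \eqref{eq:tight} follows.

\medskip
\noindent{\sc Proof of \eqref{eq:upper}}. Let $\varphi\geq0$ be continuous with compact support. Each $c_{z,j}$ enters $Q^c$ at most once, at a step that starts from $z$. Therefore
\[
\int_{(0,t]}\varphi(X_v(s-))\dd Q_v^c(s)\leq\frac1a\sum_{z\in\mz}c_z\varphi(z/a).
\]
By \eqref{eq:density}, the right-hand side converges to $\bar c\int\varphi$. The measures $\dd Q^c_v$ converge weakly on $[0,t]$ to the atomless measure $\dd K^c$. Also, $X_v(s_v-)\to Y(s)$ whenever $s_v\to s$ and $Y$ is continuous at $s$. Hence the left-hand side converges to $\int_0^t\varphi(Y(s))\dd K^c(s)$. Thus the image of $\dd K^c$ under $Y$ is dominated by $\bar c\Leb$, which is \eqref{eq:upper}.

\medskip
\noindent{\sc Proof of \eqref{eq:lower}}. Fix $t>0$ and put $n_v:=\lfloor vt\rfloor$,
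\[
\chi_v(u):=\frac1v\sum_{k<n_v}\eee^{\ii uX(k)/a},\qquad\chi(u):=\int_0^t\eee^{\ii uY(s)}\dd s.
\]
These functions are bounded by $t$, and $\chi_v\to\chi$ pointwise. For $A\geq1$, put
\[
J_v(A):=\frac1{2\pi}\int_{A<|u|\leq\pi a}|\chi_v(u)|^2\dd u,\qquad J(A):=\liminf_{v\to\infty}J_v(A).
\]
We prove below that
\begin{equation}\label{eq:J}
\lim_{A\to\infty}J(A)=0\quad\text{a.s.}
\end{equation}

Define $\ell^A(x):=(2\pi)^{-1}\int_{-A}^A\eee^{-\ii ux}\chi(u)\dd u$, and define $\ell_v^A$ in the same way from $\chi_v$. These functions are real and continuous, and $\ell_v^A\to\ell^A$ uniformly on $\mr$. Fatou's lemma gives $(2\pi)^{-1}\int_{|u|>A}|\chi|^2\leq J(A)$. By \eqref{eq:J} and Plancherel's theorem, $\mu_t$ has a density $\ell_t\in L^2(\mr)$, and
\begin{equation}\label{eq:planch}
\int_\mr|\ell_t(x)-\ell^A(x)|^2\dd x\leq J(A).
\end{equation}
On the lattice, $(a/v)N(n_v,z)=(2\pi)^{-1}\int_{-\pi a}^{\pi a}\eee^{-\ii uz/a}\chi_v(u)\dd u$. When $\pi a>A$, Parseval's identity gives
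\begin{equation}\label{eq:parseval}
\frac1a\sum_{z\in\mz}\Big|\frac avN(n_v,z)-\ell_v^A(z/a)\Big|^2=J_v(A).
\end{equation}

Let $\kappa>0$ and consider the open set $O:=\{x:\ell^A(x)>3\kappa\}$. For large $v$ we have $\ell_v^A>2\kappa$ on $O$ and $\kappa v/a\geq M$. By \eqref{eq:parseval}, all but at most $a\kappa^{-2}J_v(A)$ of the sites $z$ with $z/a\in O$ satisfy $N(n_v,z)\geq M$. With $c^*:=\sup_zc_z$ we get
\[
Q_v^c(t)\geq\frac1a\sum_{z:\,z/a\in O}c_z-c^*\kappa^{-2}J_v(A).
\]
Let $v\to\infty$ along a subsequence on which $J_v(A)\to J(A)$. Using the vague convergence noted after \eqref{eq:density}, and then \eqref{eq:planch}, we obtain
\begin{align*}
K^c(t)&\geq\bar c\,\Leb(O)-c^*\kappa^{-2}J(A)\\
&\geq\bar c\,\Leb\{z:\ell_t(z)>4\kappa\}-(\bar c+c^*)\kappa^{-2}J(A).
\end{align*}
Letting $A\to\infty$ and then $\kappa\to0$ gives \eqref{eq:lower}.

\medskip
\noindent{\sc Proof of \eqref{eq:J}}. Fix $\gamma\in(1,\alpha)$ and $L>0$. Below, $C$ denotes finite constants that do not depend on $v$, $A$ or the Fourier variable. It is enough to prove that, for all large $v$ and all $A\geq1$,
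\begin{equation}\label{eq:Jv}
\me\big[J_v(A)\1_{\{T(n_v)\leq La\}}\big]\leq CA^{1-\gamma}.
\end{equation}
Indeed, Fatou's lemma then gives $\me[J(A)\1_{\{K^e(t)<L\}}]\leq CA^{1-\gamma}$, while $J$ is nonincreasing and $L$ is arbitrary. Since \eqref{eq:Jv} concerns only the law of $X$, we return to the original probability space.

Let $\psi$ and $\psi_{z,j}$ be the characteristic functions of $\xi$ and $\eta_{z,j}$. For large $v$,
\begin{equation}\label{eq:potter}
\phi_v(u):=v|1-\psi(u/a)|\geq|u|^\gamma/C,\quad1\leq|u|\leq\pi a.
\end{equation}
This is seen as in \cite{DIP}. By \eqref{eq:stable}, $\phi_v(1)\to1$ and $|1-\psi|$ is regularly varying at $0$ of index $\alpha$. Potter's bound \cite[Theorem 1.5.6]{BGT} then gives \eqref{eq:potter} for $1\leq|u|\leq\ve a$ with some $\ve>0$. For the remaining $u$ we have $\phi_v(u)\geq v/C$, since $\psi\neq1$ on $[\ve,\pi]$, and $a^\gamma=o(v)$.

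Put $\tau:=n_v\wedge\inf\{n:T(n)>La\}$. This stopping time equals $n_v$ on $\{T(n_v)\leq La\}$, and the set $V$ of sites visited before $\tau$ has at most $La+1$ elements. For $\theta\in[-\pi,\pi]$, define
\[
P(\theta):=\sum_{k<\tau}\eee^{\ii\theta X(k)},\qquad
\Psi(\theta):=\sum_{z\in V}\ \sum_{j\leq N(\tau,z)\wedge M}\eee^{\ii\theta z}\big(\psi_{z,j}(\theta)-\psi(\theta)\big).
\]
Then
\begin{equation}\label{eq:Z}
Z(\theta):=\eee^{\ii\theta X(\tau)}-1+(1-\psi(\theta))P(\theta)-\Psi(\theta)
\end{equation}
is the sum over $k<\tau$ of the martingale differences $\eee^{\ii\theta X(k+1)}-\me[\eee^{\ii\theta X(k+1)}|\mathcal G_k]$. Their conditional variances are $1-|\psi(\theta)|^2\leq2|1-\psi(\theta)|$ at unperturbed steps and $1-|\psi_{z,j}(\theta)|^2\leq2|\theta|\me\zeta$ at perturbed ones. Hence
\begin{equation}\label{eq:Zbound}
\me|Z(\theta)|^2\leq2vt|1-\psi(\theta)|+Ca|\theta|.
\end{equation}

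To estimate $\Psi$, note that $(\eee^{\ii\theta y}-1)/(\eee^{\ii\theta}-1)$ equals $\sum_{0\leq x<y}\eee^{\ii\theta x}$ for integer $y\geq0$ and $-\sum_{y\leq x<0}\eee^{\ii\theta x}$ for integer $y<0$. Taking expectations gives
\[
\psi_{z,j}(\theta)-\psi(\theta)=(\eee^{\ii\theta}-1)\sum_{x\in\mz}q_{z,j}(x)\eee^{\ii\theta x},
\]
where $|q_{z,j}(x)|\leq q(x):=\mmp\{\zeta\geq|x|\}+\mmp\{|\xi|\geq|x|\}$, and $q$ is summable. Thus $\Psi(\theta)=(\eee^{\ii\theta}-1)\Psi_0(\theta)$, where the Fourier coefficients of $\Psi_0$ are dominated by the convolution $M\1_V*q$. By Parseval's identity and Young's inequality,
\begin{equation}\label{eq:Psi}
\int_{-\pi}^\pi|\Psi_0(\theta)|^2\dd\theta\leq2\pi M^2\Big(\sum_{x\in\mz}q(x)\Big)^2\#V\leq Ca.
\end{equation}

Solve \eqref{eq:Z} for $P$ at $\theta=u/a$ and use \eqref{eq:Zbound} and \eqref{eq:potter}. For $1\leq|u|\leq\pi a$,
\begin{align*}
\frac{\me|P(u/a)|^2}{v^2}&\leq C\,\frac{1+\phi_v(u)+|u|+u^2a^{-2}\me|\Psi_0(u/a)|^2}{\phi_v(u)^2}\\
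&\leq C\big(|u|^{-\gamma}+|u|^{2-2\gamma}a^{-2}\me|\Psi_0(u/a)|^2\big).
\end{align*}
By \eqref{eq:Psi}, the integral of the last expression over $A<|u|\leq\pi a$ is at most $C(A^{1-\gamma}+A^{2-2\gamma})\leq2CA^{1-\gamma}$. On $\{T(n_v)\leq La\}$ we have $\chi_v(u)=P(u/a)/v$. This proves \eqref{eq:Jv}, and with it Theorem \ref{thm:main}(b).

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:support}]
Put $d:=\delta_++\delta_-$ and
\[
G(x):=\frac1\pi\int_0^\infty\frac{1-\cos(x\theta)}{\theta^\alpha}\dd\theta=G(1)|x|^{\alpha-1}.
\]
With $\hat\rho$ denoting the characteristic function of $\rho$, let
\[
G_\ve(x):=(G*\rho_\ve)(x)=\frac1\pi\int_0^\infty\frac{1-\hat\rho(\ve\theta)\cos(x\theta)}{\theta^\alpha}\dd\theta.
\]
This formula shows that $G_\ve$ has bounded first and second derivatives and that $\mathcal LG_\ve=\rho_\ve$. Further, $G_\ve$ is even and nonnegative, and $G_\ve\to G$ pointwise as $\ve\to0$. It is nondecreasing on $[0,\infty)$, because
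\[
G_\ve'(x)=\int_0^\infty G'(y)\big(\rho_\ve(x-y)-\rho_\ve(x+y)\big)\dd y\geq0,\quad x\geq0.
\]

Fix $z\in\mr$, $r>0$ and $\kappa\in(0,G(r)/4)$. Let $\ve$ be so small that $G_\ve(0)\leq\kappa$ and $G_\ve(r)>G(r)/2$. Put $h:=t'-t$, $\sigma:=\sigma_z\wedge t$ and $\Omega_0:=\{\sigma_z\leq t\}\in\mathcal F_\sigma$. By Lemma \ref{lem:times}(b), $Y(\sigma)=z$ a.s.\ on $\Omega_0$. For $s\geq\sigma$, define
\[
\Lambda(s):=\int_\sigma^s\rho_\ve(Y(s')-z)\dd s',\qquad Z(s):=G_\ve(Y(s)-z),
\]
and put
\[
\tau:=(\sigma+h)\wedge\inf\{s\geq\sigma:\Lambda(s)\geq\kappa\},\qquad Z^*:=\1_{\Omega_0}\sup_{\sigma\leq s\leq\tau}Z(s).
\]
We first show that $Z^*$ is small with high probability when $\kappa$ is small. In other words, the process cannot move away from $z$ without collecting local time there.

For $b>0$, let $\tau_b:=\tau\wedge\inf\{s\geq\sigma:Z(s)>b\}$. On $\Omega_0$, for $\sigma\leq s<\tau_b$, the point $Y(s)-z$ lies in the interval $\{x:G_\ve(x)\leq b\wedge Z^*\}$. The positive and the negative part of $G_\ve'$ each have integral at most $b\wedge Z^*$ over this interval. By \eqref{eq:dominated}, on $\Omega_0$,
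\[
\Big|\int_\sigma^{\tau_b}G_\ve'(Y(s)-z)\,\dd(K^+-K^-)(s)\Big|\leq d\,(b\wedge Z^*).
\]
Also, $\Lambda(\tau_b)\leq\kappa$, and $Z(\tau_b)\geq b$ on $\{Z^*>b\}$. Optional stopping in \eqref{eq:ito} therefore gives
\[
b\,\mmp\{Z^*>b\}\leq\me[Z(\tau_b)\1_{\Omega_0}]\leq2\kappa+d\,\me(b\wedge Z^*)=:\Phi(b).
\]
The function $\Phi$ is absolutely continuous, and $\Phi'(b)=d\,\mmp\{Z^*>b\}\leq d\,\Phi(b)/b$ for almost all $b$. Hence $b^{-d}\Phi(b)$ is nonincreasing. Since $\Phi(2\kappa)\leq4\kappa$,
\begin{equation}\label{eq:tail}
\mmp\{Z^*>b\}\leq\Phi(b)/b\leq2(2\kappa/b)^{1-d},\quad b\geq2\kappa.
\end{equation}

Suppose that $\Omega_0$ occurs, that $(\rho_\ve*\mu_{t'})(z)<\kappa$, and that $U_\alpha$ has a jump of absolute size greater than $2r$ in $(\sigma,\sigma+h]$. Then $\Lambda(\sigma+h)<\kappa$, so $\tau=\sigma+h$. Moreover, $|Y(s)-z|>r$ for some $s\in[\sigma,\sigma+h]$, so $Z^*>G(r)/2$. By \eqref{eq:tail} and the strong Markov property of $U_\alpha$,
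\begin{equation}\label{eq:final}
\mmp\{\sigma_z\leq t,\ (\rho_\ve*\mu_{t'})(z)<\kappa\}\leq2\Big(\frac{4\kappa}{G(r)}\Big)^{1-d}+\eee^{-h\nu\{y:\,|y|>2r\}}.
\end{equation}

Put $\ell^*(z):=\limsup_{k\to\infty}(\rho_{1/k}*\mu_{t'})(z)$, which is jointly measurable in $z$ and the path. By Fatou's lemma, $\mmp\{\sigma_z\leq t,\ \ell^*(z)=0\}$ is at most the right-hand side of \eqref{eq:final}. Let $\kappa\to0$ and then $r\to0$. Since $\nu$ has infinite mass, this probability is $0$ for every $z$.

By Fubini's theorem, a.s., $\ell^*(z)>0$ for almost all $z$ with $\sigma_z\leq t$. By Lebesgue's differentiation theorem, $\ell^*=\ell_{t'}$ almost everywhere. As $R_Y(t)=\Leb\{z:\sigma_z\leq t\}$, the proposition follows.
\end{proof}

\end{document}
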